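# On Sum Rules for Measuring $m_t$ at Hadron Colliders with Arbitrary Top Quark Polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Once kinematic cuts are applied, an unknown top quark polarization can shift the mass extracted from the $e^+$–$\mu^-$ pair in $t\to be^+\nu$ ($b\to\mu^-X$) by about 3%. It is shown here that this shift can be removed under the same cuts. For the tree level decay through a narrow $W$, explicit event weights are found which vanish outside the cuts and average to zero at the true mass for every top quark momentum and spin. Three such averages determine $m_t$ uniquely. Exact sum rules are also shown to exist for a finite $W$ width and, if only the positron and the pair mass are cut on, to all orders in the decay.

---

The positron from $t\to be^+\nu$ and a muon from the $b$ hadron give access to the top quark mass with little reliance on jet energies. A fit to their invariant mass $M(e\mu)$ was proposed for the SSC [1], and ATLAS has obtained $m_t=174.41\pm0.39\,(\text{stat})\pm0.66\,(\text{syst})\pm0.25\,(\text{recoil})$ GeV in this way [2]. The fit needs a model of how the top quarks were produced, because cuts make the spectrum depend on their momenta and spins.

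Kao, Ladinsky and Yuan [3] pointed out the spin dependence, and Ladinsky [4] estimated that it can add an uncertainty of 3% in $m_t$. Several techniques have since been designed to avoid the production model. The kinematic endpoint [5] does so, but relies on the edge of the spectrum, which fragmentation depletes. The energy peak method [6] requires an unpolarized parent, and the energy ratio method of Cheng and Gu [7] is biased by both polarization and cuts.

The closest work is that of Kawabata, Shimizu, Sumino and Yokoya [8], from whom the idea of a weight with zero average at the true mass is taken. Their weights are functions of the lepton energy. They are exact for any top quark velocity, provided that there is no longitudinal polarization and there are no cuts. Events lost to the lepton cuts must therefore be replaced by simulated ones, and the scale dependence of that simulation, about 1.5 GeV, was the largest error in their leading order study. The present paper removes both provisos by letting the weight depend on both visible momenta. To my knowledge, no earlier sum rule for $m_t$ is exact under cuts for arbitrary production and polarization.

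The cuts used in Ref. [4] are $|\eta|<2.5$, $p_T(e)>40$ GeV, $p_T(\mu)>20$ GeV, $p_T(e\mu)>100$ GeV and $\Delta\phi(e,\mu)<80^\circ$. Only two of their properties will be needed. They define an open set $\mathcal A$ of pairs $(p_e,p_\mu)$, and an accepted pair stays accepted when $p_\mu$ is scaled up. (For $p_T(e\mu)$ this holds because $\cos\Delta\phi>0$.) Any cuts with these two properties are allowed. So are cuts on the rest of the event that do not involve the products of this decay, since they only change the distribution of the top quark momentum and spin. Isolation cuts on hadronic energy are omitted, as in Ref. [4].

The top quark is taken on shell and its decay products are taken massless. Fragmentation is collinear, $p_\mu=zp_b$, with $z$ drawn independently from a known density $D(z)$ on $(0,z_1]$. It is assumed that $D$ is smooth on this interval and vanishes at most to finite order at $z_1$. The Peterson function [9], folded with any muon spectrum having these properties, is an example.

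Nothing is assumed about production. The top quark may come from QCD, single top production or new physics, and its polarization vector $s_t$ may depend in any way on its momentum $p_t$. With $q^2=(p_e+p_\nu)^2$, the squared decay amplitude is [3,10]

$$
|\mathcal M|^2\propto B(q^2)\,(p_\nu\cdot p_b)\;p_e\cdot(p_t-m_ts_t),\qquad
B(q^2)=\frac{m_W\Gamma_W/\pi}{(q^2-m_W^2)^2+m_W^2\Gamma_W^2}. \tag{1}
$$

This becomes simple in light-cone variables tied to the positron. In the laboratory write $p_e=En$ with $n=(1,\hat n)$. For any momentum $p$, let $p^-=n\cdot p$ and let $p_\perp$ be its two components orthogonal to $\hat n$. Define

$$
x=M^2(eb)=2Ep_b^-,\qquad \zeta=\frac{p_{b\perp}}{p_b^-},\qquad \lambda=p_t^-,\qquad y=\frac{p_{t\perp}}{\lambda}.
$$

Thus $\zeta$ is the stereographic image of the $b$ direction, projected from the positron direction. Momentum conservation gives $2E\lambda=q^2+x$, so that $p_b^-=\lambda x/(q^2+x)$. Inserting this in the identity $2p_t\cdot p_b=\lambda p_b^-|\zeta-y|^2+m_t^2p_b^-/\lambda$ gives

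$$
(p_t-p_e-p_b)^2=\frac{\lambda^2x}{q^2+x}\left(r-|\zeta-y|^2\right),\qquad
r=\frac{q^2\,(m_t^2-q^2-x)}{\lambda^2x}. \tag{2}
$$

The remaining factors in the rate are

$$
\frac{d^3p_e}{E}\frac{d^3p_b}{E_b}=\frac{x\,d\Omega\,dq^2\,dx\,d^2\zeta}{4(q^2+x)},\qquad
2p_\nu\cdot p_b=m_t^2-q^2-x,
$$

where $d\Omega$ is the solid angle of $\hat n$, and $2p_e\cdot(p_t-m_ts_t)=(q^2+x)(1-m_t\,n\cdot s_t/\lambda)$. The decays of a top quark with given $p_t$ and $s_t$ are therefore distributed as

$$
dN\propto\left[\left(1-\frac{m_t\,n\cdot s_t}{\lambda}\right)\frac{d\Omega}{\lambda^2}\right]
B(q^2)\,(m_t^2-q^2-x)(q^2+x)\,\delta\!\left(r-|\zeta-y|^2\right)dq^2\,dx\,d^2\zeta . \tag{3}
$$

The spin appears only in the bracket, which is the known factorization of the lepton angular distribution [11]. Hence a weight that averages to zero at every fixed $(\hat n,\lambda,y)$ averages to zero for any production process and any polarization.

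Consider first a narrow $W$. Introduce

$$
\kappa=\frac{2m_WE}{m_W^2+x},\qquad v=\frac1x,\qquad a_t=\frac1{m_t^2-m_W^2},\qquad \sigma=v-a_t .
$$

The variables $(\hat n,\kappa,\zeta,v)$ are coordinates for $(p_e,p_b)$ which can be computed without knowing $m_t$. On the $W$ mass shell $\kappa=m_W/\lambda$. At fixed $(\hat n,\kappa,y)$, Eq. (3) then says that $v$ has the density

$$
dN\propto \sigma\,\frac{1+m_W^2v}{v^4}\,dv\qquad(\sigma>0), \tag{4}
$$

and that $\zeta$ is uniform on the circle $|\zeta-y|^2=\kappa^2\sigma/a_t$. This circle expresses the same constraints as the ellipse of Dalitz and Goldstein [10], and the relation $2p_e\cdot p_t=m_W^2+x$ behind $\kappa$ was also used in Ref. [7].

The effect found in Ref. [4] is now easy to trace. A cut on $\kappa$ would leave the spectrum of $x$ untouched, but a cut on $E\propto\kappa(m_W^2+x)$ removes small $x$ when $\kappa$ is small. Left-handed top quarks favor small $\kappa$, so their spectrum is pushed upward. Cuts on the $b$ side are harder to undo, because they remove arcs from circles whose centers $y$ are unknown. However, averages over circles obey a local differential equation in which the center does not appear, and a local equation can be tested without leaving the acceptance.

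Define the window $\mathcal W$ as the set of $(p_e,p_b)$ with $x>0$ and $(p_e,z_1p_b)\in\mathcal A$. Let $\psi(\hat n,\kappa,\zeta,v)$ be any smooth function of compact support in $\mathcal W$. For a trial mass $m$, put $a=1/(m^2-m_W^2)$ and

$$
w_a=\frac{v^4}{1+m_W^2v}\left\{a\left[(v-a)\partial_v+2\right]^2\psi-\frac{\kappa^2}{4}(v-a)\nabla^2\psi\right\}, \tag{5}
$$

where $\nabla^2$ is the Laplacian in $\zeta$. The main result is the following.

*For a narrow $W$ and every $\psi$, there is a bounded weight $u_a(p_e,p_\mu)$, given by Eqs. (5) and (9), which is a cubic polynomial in $a$ and vanishes outside the cuts. For every $p_t$ and $s_t$ it satisfies*

$$
\langle u_a\rangle=\langle w_a\rangle,\qquad \langle u_{a_t}\rangle=0 . \tag{6}
$$

*Moreover, for any production process that yields accepted events, there are three functions $\psi$ whose cubics $\langle u_a\rangle$ have $a_t$ as their only common positive zero. This zero is simple for at least one of them.*

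The averages in Eq. (6) are over all decays. Since $u_a$ vanishes outside the cuts, they are measured, up to normalization, by summing over accepted events alone.

The proof begins with $\langle w_{a_t}\rangle=0$. Let $\bar f(r)$ be the mean of a function $f(\zeta)$ over the circle $|\zeta-y|^2=r$. Gauss's theorem on the disc gives

$$
\partial_r\bar f(r)=\frac14\int_0^1\overline{\nabla^2f}(tr)\,dt,\qquad\text{and so}\qquad
4\,\partial_r\,r\,\partial_r\bar f=\overline{\nabla^2f}. \tag{7}
$$

The second relation is the Darboux equation [12]. The first shows that $\bar f$ is smooth down to $r=0$. Now fix $(\hat n,\kappa,y)$, write $\bar\psi(r,v)$ for the circular mean of $\psi$, and set

$$
X(\rho,\sigma)=\sigma^2\,\bar\psi\!\left(\kappa^2\rho/a_t,\;a_t+\sigma\right).
$$

The prefactor in Eq. (5) cancels the fraction in Eq. (4). Using Eq. (7) and the identity $\sigma(\sigma\partial_\sigma+2)^2f=\partial_\sigma\sigma\partial_\sigma(\sigma^2f)$, one finds

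$$
\langle w_{a_t}\rangle\propto\int_0^\infty\! d\sigma\,\Big[\partial_\sigma\sigma\partial_\sigma X-\partial_\rho\rho\,\partial_\rho X\Big]_{\rho=\sigma}
=\int_0^\infty\! d\sigma\,\frac{d}{d\sigma}\Big[\sigma\,(\partial_\sigma X-\partial_\rho X)_{\rho=\sigma}\Big]=0. \tag{8}
$$

The boundary term vanishes at $\sigma=0$ because of the factor $\sigma$, and at infinity because $\psi$ has compact support. If $p_b$ itself is measured, $w_a$ can be used directly, and any open set of cuts is allowed.

To pass to the muon, fix $p_e$ and the $b$ direction and regard $w_a$ as a function of $s=\ln E_b$. Write $U(s)=u_a(p_e,z_1p_b)$, and let $d(t)$ be $zD(z)$ evaluated at $z=z_1e^{-t}$. The first equality in Eq. (6) follows if

$$
w_a(s)=\int_0^\infty d(t)\,U(s-t)\,dt\equiv(d*U)(s).
$$

Let $k$ be the order of the zero of $d$ at $t=0$, so that $c=d^{(k)}(0)\ne0$. For functions vanishing at large negative $s$, this equation is equivalent to its $(k+1)$-th derivative, $w_a^{(k+1)}=cU+d^{(k+1)}*U$. That is a Volterra equation, with solution

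$$
U=\frac1c\sum_{j=0}^\infty\left(-\frac{d^{(k+1)}}{c}\right)^{*j}*\,w_a^{(k+1)} . \tag{9}
$$

Within a distance $L$ of the lower edge of the support of $w_a$, the $j$-th term is bounded by $C(C'L)^j/j!$. One finite $L$ covers all physical events, because $x$ is bounded below on the support of $\psi$ and bounded above by $m_t^2$. The series therefore converges, and $u_a$ is bounded on the physical region. It is linear in $w_a$ and so cubic in $a$. Finally, $U(s)$ can be nonzero only if the support of $\psi$ contains a point $s'\le s$ on the same ray. The muon at $s$ is then a scaled-up copy of an accepted muon, and is itself accepted. This proves Eq. (6).

It remains to show that a wrong mass cannot satisfy the sum rules. Let $V$ be the distribution of events in $(\hat n,\kappa,\zeta,v)$, summed over production and multiplied by $v^4/(1+m_W^2v)$. Integrating by parts in the sense of distributions,

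$$
\langle w_a\rangle=\int\psi\,(v-a)\Big(L_a-\frac{\kappa^2}4\nabla^2\Big)V,\qquad
L_a=a\Big[(v-a)\partial_v^2-\partial_v+\frac1{v-a}\Big].
$$

By Eq. (8), $L_{a_t}V=\frac14\kappa^2\nabla^2V$ for $v\neq a_t$, and $R_\psi(a)=\langle w_a\rangle/(a-a_t)$ is a polynomial of degree at most two. For $\psi$ supported away from $v=a$ and $v=a_t$, subtracting the two operators gives

$$
R_\psi(a)=\int\psi\,(v-a)\,Q_aV,\qquad
Q_a=(\sigma-a)\partial_v^2-\partial_v+\frac{v}{\sigma(v-a)} . \tag{10}
$$

By continuity this holds also at $a=a_t$.

Suppose that for some $a>0$, possibly equal to $a_t$, one had $R_\psi(a)=0$ for all $\psi$. An accepted event has $(p_e,p_b)\in\mathcal W$, and $v$ is continuously distributed. Thus $\mathcal W$ contains a product of an open set in $(\hat n,\kappa,\zeta)$ and an interval of $v$ on which $V\ne0$, with the interval avoiding $a$, $a_t$ and $a+a_t$. There $Q_aV=0$.

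Integrating $V$ against test functions $\chi(\hat n,\kappa,\zeta)$ gives solutions $V_\chi(v)$ of the regular second order equation $Q_af=0$. These are smooth and form a space of dimension one or two. The operator $L_{a_t}$ maps this space to itself, since $L_{a_t}V_\chi=V_{\kappa^2\nabla^2\chi/4}$. It therefore has a complex eigenfunction $f\ne0$, which for some constant $\ell$ obeys

$$
\sigma f''-f'+\frac f\sigma=\ell f,\qquad Q_af=0 . \tag{11}
$$

Eliminating $f''$ gives

$$
g\equiv\frac{f'}f=\frac{\ell(\sigma-a)}a+\frac1\sigma+\frac1{v-a}.
$$

The first of Eqs. (11) becomes $\sigma(g'+g^2)-g+1/\sigma=\ell$. This is an identity between rational functions, so it holds for all $v$. Its leading term at large $v$ is $\ell^2v^3/a^2$, which forces $\ell=0$. Then $f=\sigma(v-a)$ up to a constant, and for this function $\sigma f''-f'+f/\sigma=\sigma\neq0$, a contradiction.

The polynomials $R_\psi$ thus have no common positive zero. They span a space of dimension at most three, so three of them already have none. This completes the proof.

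A measurement consists of summing the four coefficients of $u_a$ over the events, for several $\psi$, and minimizing the sum of the squared cubics over a bounded range of masses. The weights are bounded and the zero is unique and nondegenerate. The estimate from $N$ events is therefore consistent, with an error of order $N^{-1/2}$, as usual for the method of moments [13]. For a single $\psi$ with a simple zero,

$$
(\delta a)^2=\frac{\langle u_{a_t}^2\rangle}{N\,\langle\partial_au_a\rangle^2_{a=a_t}}
$$

at large $N$, where $N$ and the averages may both be restricted to accepted events. Which functions $\psi$ are sensitive does depend on the production process, and a simulation may be used to choose them. A wrong simulation costs sensitivity, but it cannot move the zero at $a_t$.

The $W$ width in Eq. (1) can be restored in two ways. The first is to keep the same weights, in which case *$|\langle u_{a_t}\rangle|\le C\,\Gamma_W/m_W$, with $C$ independent of $p_t$ and $s_t$.* At fixed $(\hat n,\lambda,y)$ the average is proportional to $\int_0^{m_t^2}B\,\Phi\,dq^2$, where

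$$
\Phi(q^2)=\int_0^{m_t^2-q^2}dx\,(m_t^2-q^2-x)(q^2+x)\,\bar w_{a_t}
$$

and the circular mean is taken at $E=(q^2+x)/2\lambda$, with $r$ from Eq. (2). On the support of the weight, $x$ and $\lambda$ lie in fixed compact intervals away from zero. By Eq. (7), the $r$ derivatives of the mean are bounded uniformly in $y$. Hence $\Phi'$ and $\Phi''$ are uniformly bounded, while $\Phi(m_W^2)=0$ by Eq. (8). The bound now follows from Taylor's theorem, because the integrals of $(q^2-m_W^2)B$ and $(q^2-m_W^2)^2B$ over $[0,m_t^2]$ are both of order $\Gamma_W$.

The second way shows that even this remainder can be removed in principle. Restrict the window to $x$ below the square of the lightest mass under consideration.

*For $\Gamma_W>0$ and each trial mass $m$, there are weights supported within the cuts whose averages vanish exactly, for all $p_t$ and $s_t$, when $m_t=m$. There are at most 30 values of $m_t$ for which they all have this property.*

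To see this, put $\beta=1/p_b^-$, $\epsilon=2E$, $h=1/\lambda$ and $\omega=m_W^2+im_W\Gamma_W$. Then $x=\epsilon/\beta$, $q^2=\epsilon/h-\epsilon/\beta$ and $r=(\beta-h)(m_t^2h-\epsilon)$. At fixed $(\hat n,h,y)$, Eq. (3) becomes $dN\propto\epsilon^2K\,d\beta\,d\epsilon\,d^2\zeta$, with

$$
K=\frac{m_t^2h-\epsilon}{Z}\,\delta(S),\qquad Z=\left|\epsilon\beta-h(\epsilon+\omega\beta)\right|^2,\qquad S=r-|\zeta-y|^2 . \tag{12}
$$

No step functions are needed, since the two factors of $r$ cannot both be negative or zero when $x<m_t^2$. If an operator

$$
P=\sum_{i+j+2l\le J}c_{ijl}(\beta,\epsilon)\,\partial_\beta^{\,i}\,\partial_\epsilon^{\,j}\,(\nabla^2)^l
$$

annihilates $K$ for all $h$ and $y$ at $m_t=m$, then $w=\epsilon^{-2}P^\dagger\psi$ has zero average at that mass. Equation (9) converts it to a muon weight.

Such a $P$ is found by the counting argument used in elimination for holonomic functions [14]. One has

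$$
\nabla^2\delta^{(k)}(S)=4r\,\delta^{(k+2)}(S)+4(k+1)\,\delta^{(k+1)}(S).
$$

Each order of differentiation raises the order of the delta function, the power of $1/Z$ and the growth at large $h$ by at most one. Thus

$$
PK=Z^{-J-1}\sum_{k=0}^JT_k\,\delta^{(k)}(S),
$$

where each $T_k$ is a polynomial in $h$ of degree at most $3J+1$. Requiring all $T_k$ to vanish imposes $(J+1)(3J+2)$ homogeneous linear equations on the $c_{ijl}$, with coefficients that are real polynomials in $\beta$ and $\epsilon$. At $J=30$ there are 2852 equations and $\sum_{l=0}^{15}(2l+1)(l+1)=2856$ unknowns. A nonzero polynomial solution therefore exists.

For the second claim, let $J\le30$ be the actual order of $P$. Let $p(\xi_1,\xi_2,\xi_3)$ be its part of order $J$, with $(\partial_\beta,\partial_\epsilon,\nabla^2)$ replaced by $(\xi_1,\xi_2,\xi_3)$. If all the averages vanish identically for some $m_t$, then all $T_k$ vanish for that $m_t$.

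Now $K$ has a simple pole at the complex point $h_1=\epsilon\beta/(\epsilon+\omega\beta)$, whose gradient in $(\beta,\epsilon)$ is proportional to $(\epsilon^2,\omega\beta^2)$. Put $\alpha=\beta-h_1\neq0$ and $\gamma=m_t^2h_1-\epsilon$. By the Leibniz rule, the coefficient of $\delta^{(J-k)}(S)/(h-h_1)^{k+1}$ in $PK$ is a nonzero multiple of the coefficient of $t^k$ in

$$
p\left(\gamma+t\epsilon^2,\;-\alpha+t\omega\beta^2,\;4\alpha\gamma\right). \tag{13}
$$

So Eq. (13) vanishes for all $t$. It has degree at most $J$ in $\gamma$, and if it vanished for more than $J$ masses it would vanish for all $\gamma$. By homogeneity, it would also vanish after the three arguments are multiplied by $(\tau,\tau,\tau^2)$. The Jacobian of these arguments with respect to $(\tau,t,\gamma)$, at $\tau=1$ and $t=0$, is $4\alpha(\alpha\epsilon^2-\gamma\omega\beta^2)$, which is not identically zero. Then $p$ would vanish on an open set, and hence identically, contrary to its definition. This proves the claim. The construction is meant as an existence proof, and its order is too high for practical use.

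Gluon radiation, noncollinear fragmentation and anomalous decay couplings all modify Eq. (3). An exact result survives all three if the muon enters the selection only through $M(e\mu)$.

*For any decay law of an on-shell top quark, the weight in Eq. (14) below averages to zero at the true mass for all $p_t$ and $s_t$. It can be supported within any cuts on the positron direction, the minimum positron $p_T$ and $M(e\mu)$.*

Take three bounded functions $f_i(M)$ supported in the accepted range of $M=M(e\mu)$. In the top quark rest frame, let the positron have energy $e^\xi$ and direction $\hat n^*$, and let $\vec s$ be the polarization. By rotational invariance, the positron distribution weighted with $f_i$ has the form $[A_i(\xi)+\vec s\cdot\hat n^*B_i(\xi)]\,d\xi\,d\Omega^*$. The functions $A_i$ and $B_i$ depend only on the decay. Evaluate them at the trial mass, form the convolution $C_1=A_2*B_3-A_3*B_2$ and its cyclic permutations, and for any bounded $\varphi$ set

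$$
u=\sum_{i=1}^3f_i(M)\int d\xi\;C_i(\xi)\,\varphi(\hat n,\ln E+\xi). \tag{14}
$$

At fixed $p_t$ and $\hat n$, the direction $\hat n^*$ is fixed, and $\ln E$ differs from its rest frame value by the constant $\ln(m_t/\lambda)$. The average of $u$ is therefore an integral of $\varphi$ against a translate of

$$
\sum_iC_i*A_i+\vec s\cdot\hat n^*\sum_iC_i*B_i .
$$

At the true mass both sums vanish, because convolution is commutative. This is the cross relation of blind channel identification [15]. Also, $C_i$ vanishes for $\xi>2\ln(m/2)$. Choosing $\varphi$ to vanish for excluded directions, and for small values of its second argument, then places $u$ within the cuts.

At tree level $B_i=A_i$, and one uses $(C_1,C_2,C_3)=(A_2,-A_1,0)$ instead. With $\varphi=1$, $f_1=M^2$ and $f_2=1$, that rule equates the mean of $M^2(e\mu)$ to its predicted value, so Eq. (14) extends that measurement to a sample with cuts. Uniqueness of the zero is not claimed for a general decay law. Table 1 compares the conditions under which the various relations are exact.

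**Table 1.** Conditions for an exact relation to $m_t$ that needs no model of the top quark momentum spectrum.

| Technique | Polarization | Positron cuts | Cuts on $b$ or $\mu$ momentum | Decay |
|---|---|---|---|---|
| Energy peak [6] | none | no | no | two-body |
| Lepton weights [8] | no longitudinal part | no | no | any order |
| Eqs. (5), (9) | any | yes | yes | tree level, narrow $W$ |
| Operator for Eq. (12) | any | yes | yes | tree level, finite $\Gamma_W$ |
| Eq. (14) | any | yes | only through $M(e\mu)$ | any order |

In conclusion, the 3% polarization uncertainty of Ref. [4] belongs to the fit of the $M(e\mu)$ peak and is not a limit on what the lepton pair can measure. With the same two momenta and the same cuts, there are sum rules for $m_t$ from which the polarization and the production spectrum drop out exactly. This should matter most for single top samples and for samples that may contain new physics.

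No claim is made to a smaller total error than that of Ref. [2]. The statistical error has not been evaluated numerically, and the derivatives in Eq. (9) can be expected to make it larger for muons than for $b$ jets. The fragmentation function remains an input. Backgrounds, wrong pairings, detector resolution, missing energy cuts and the top quark width are not treated. An exact rule that includes both radiation in the decay and cuts on the muon momentum has not been found.

## References

1. Solenoidal Detector Collaboration, technical design report, SDC-92-201 (1992).
2. ATLAS Collaboration, JHEP **06** (2023) 019, arXiv:2209.00583.
3. C. Kao, G. A. Ladinsky and C.-P. Yuan, arXiv:hep-ph/9305270.
4. G. A. Ladinsky, *On Top Quark Polarization and Proposed Techniques for Measuring $m_t$ at Hadron Colliders*, MSUTH 93/11 (1993).
5. CMS Collaboration, Eur. Phys. J. **C73** (2013) 2494.
6. K. Agashe, R. Franceschini and D. Kim, arXiv:1209.0772; K. Agashe, S. Airen, R. Franceschini, J. Incandela, D. Kim and D. Sathyan, arXiv:2212.03929.
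7. H.-C. Cheng and J. Gu, arXiv:1109.3471.
8. S. Kawabata, Y. Shimizu, Y. Sumino and H. Yokoya, arXiv:1107.4460 and arXiv:1405.2395.
9. C. Peterson, D. Schlatter, I. Schmitt and P. M. Zerwas, Phys. Rev. **D27** (1983) 105.
10. R. H. Dalitz and G. R. Goldstein, Phys. Rev. **D45** (1992) 1531.
11. M. Jeżabek and J. H. Kühn, Nucl. Phys. **B320** (1989) 20; R. M. Godbole, S. D. Rindani and R. K. Singh, arXiv:hep-ph/0605100.
12. F. John, *Plane Waves and Spherical Means Applied to Partial Differential Equations* (Interscience, 1955).
13. L. P. Hansen, Econometrica **50** (1982) 1029.
14. D. Zeilberger, J. Comput. Appl. Math. **32** (1990) 321.
15. G. Xu, H. Liu, L. Tong and T. Kailath, IEEE Trans. Signal Process. **43** (1995) 2982.
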